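\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\n}{{\bf n}}
\newcommand{\N}{{\bf N}}
\newcommand{\e}{{\bf e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wD}{\widetilde{\Delta}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\bf RATIO AND STRONG ASYMPTOTICS OF HERMITE-PAD\'E ORTHOGONAL POLYNOMIALS FOR NIKISHIN SYSTEMS ON GENERAL SETS}
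\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove an analogue of Remling's theorem for the multiple orthogonal polynomials of a Nikishin system $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ with arbitrary compactly supported generating measures. When the essential supports are finite unions of intervals, or more generally Widom sets with the direct Cauchy theorem, and $\sigma_k'>0$ almost everywhere on them, the ratio asymptotics is described by translations on a torus. Under the conditions of Szeg\H{o} and Blaschke we obtain strong asymptotics.
\end{abstract}

\section{Introduction}

Consider a finite positive Borel measure $s$ with infinite compact support in $\R$, its monic orthogonal polynomials $Q_n$, and the set $E$ of accumulation points of $\supp s$. If $E$ is an interval and $s'>0$ a.e.\ on $E$, then $Q_{n+1}/Q_n$ converges outside the support to a function which depends only on $E$. This is the theorem of E.~A. Rakhmanov \cite{Rak} in the form given to it by S.~A. Denisov \cite{Den}. For other measures the quotients usually oscillate, and three theorems describe how.

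First, C. Remling \cite{Rem} proved that, for every $s$, the limit points of the shifted Jacobi matrix are reflectionless on the set where $s'>0$. Second, if $E$ is a finite union of intervals or a homogeneous set, and $s'>0$ a.e.\ on $E$, these limit points lie on a torus on which the shift acts as a translation (see \cite{Rem}, \cite{SY}, and \cite{DKS} for the periodic case). Third, under conditions of Szeg\H{o} type the polynomials have strong asymptotics (see \cite{Wid}, \cite{PY}, \cite{CSZ}, \cite{Chr}). We prove all three for Nikishin systems.

Let $\sigma_1,\ldots,\sigma_m$ be finite positive Borel measures with infinite compact supports in $\R$. Denote by $\Delta_k$ the convex hull of $\supp\sigma_k$, suppose that $\Delta_k\cap\Delta_{k+1}=\emptyset$, and put $\Delta_0=\Delta_{m+1}=\emptyset$. Write
\[
\widehat\sigma(z)=\int\frac{d\sigma(x)}{z-x},\qquad d\langle\sigma,\tau\rangle=\widehat\tau\,d\sigma .
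\]
The {\em Nikishin system} $\mathcal N(\sigma_1,\ldots,\sigma_m)$ (see \cite{Nik}, \cite{GRS}) consists of $s_1=\sigma_1$ and the measures $s_k=\langle\sigma_1,\langle\sigma_2,\ldots,\sigma_k\rangle\rangle$, $2\le k\le m$. For $\n\in\Z_+^m$, let $Q_\n$ be the monic polynomial of degree $n_1+\cdots+n_m$ such that
\[
\int x^jQ_\n(x)\,ds_k(x)=0,\qquad 0\le j<n_k,\quad k=1,\ldots,m .
\]
It exists and is unique \cite{FL}. When $n_1\ge\cdots\ge n_m$, its functions of second type are
\[
\Psi_{\n,0}=Q_\n,\qquad \Psi_{\n,k}(z)=\int\frac{\Psi_{\n,k-1}(x)}{z-x}\,d\sigma_k(x),\quad k=1,\ldots,m .
\]
Let $E_k$ and $X_k$ be the sets of accumulation points and of isolated points of $\supp\sigma_k$. Let $\wD_k$ be the convex hull of $E_k$, and $A_k=\{x:\sigma_k'(x)>0\}$.

Rakhmanov's theorem was extended to Nikishin systems in \cite{ALR}, and Denisov's by A. L\'opez Garc\'ia and G. L\'opez Lagomasino \cite{LL}, whose paper is our starting point. Further multi-indices and other types of approximants were treated in \cite{FL} and \cite{GLM}. Strong asymptotics in the Szeg\H{o} class is due to A.~I. Aptekarev \cite{Apt}, and was generalized in \cite{GL}. In all these asymptotic results each $E_k$ is an interval, and the limits are functions on a Riemann surface of genus zero. Surfaces of positive genus occur in \cite{AL}, for systems generated by graphs and much more regular weights. We know of no earlier version of the three theorems above for $m\ge2$.

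Write $\n_l$ for the multi-index obtained from $\n$ by increasing $n_l$ by one. In this introduction $l$ is fixed, and $\Lambda$ is a sequence of distinct multi-indices such that $\n$ and $\n_l$ have non-increasing components and $n_1-n_m$ is bounded. The notation $\K\subset\Omega$ after a limit means that it is uniform on compact subsets of $\Omega$.

Our first result requires nothing of the supports. It says that the limits of the ratios always live on $m+1$ sheets glued along the sets $A_k$.

\begin{theo}\label{T1}
Suppose that none of the measures $\sigma_k$ is singular. Every subsequence of $\Lambda$ contains a subsequence $\Lambda'$ for which the limits
\[
\varphi_k=\lim_{\n\in\Lambda'}\frac{\Psi_{\n_l,k}}{\Psi_{\n,k}},\qquad \K\subset\C\setminus(\Delta_k\cup\Delta_{k+1}),\quad k=0,\ldots,m,
\]
exist and have no zeros. For $k=1,\ldots,m$ they satisfy
\begin{equation}\label{glue}
\varphi_{k-1}(x\pm i0)=\varphi_k(x\mp i0)\qquad\mbox{for a.e. }x\in A_k .
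\end{equation}
\end{theo}

Let $\n(n)$ be the multi-index with sum $n$ and $n_1\ge\cdots\ge n_m\ge n_1-1$. The polynomials $Q_n=Q_{\n(n)}$ satisfy a recurrence relation
\begin{equation}\label{rec}
zQ_n=Q_{n+1}+\sum_{j=0}^mc_{n,j}Q_{n-j},\qquad n\ge m .
\end{equation}
Put $c_n=(c_{n,0},\ldots,c_{n,m})$. Theorem \ref{T1} extends Remling's oracle theorem to this non-symmetric recurrence.

\begin{co}\label{C1}
Suppose that none of the measures $\sigma_k$ is singular. For each $\epsilon>0$ there are $L\in\mathbb N$ and $\delta>0$ with the following property. If $n,n'>L+m$, $n\equiv n'\pmod m$, and $|c_{n-i}-c_{n'-i}|<\delta$ for $i=1,\ldots,L$, then $|c_n-c_{n'}|<\epsilon$. In particular, if $\{c_n\}$ takes finitely many values, it is eventually periodic.
\end{co}

We call a compact set $E\subset\R$ a {\em DCT set} if it is regular for the Dirichlet problem, satisfies Widom's condition, and the direct Cauchy theorem holds in its complement. These notions are recalled in Section 4. Finite unions of non-degenerate intervals are DCT sets. So are all homogeneous sets \cite{SY}, that is, those with $|E\cap(x-t,x+t)|\ge ct$ for some $c>0$ and all $x\in E$, $0<t<1$. Many Cantor sets of positive measure are homogeneous.

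Let $\T$ be the product of copies of $\R/\Z$, one for each bounded gap of each of the sets $E_1,\ldots,E_m$. Its dimension is the genus, possibly infinite, of the surface obtained by gluing $m+1$ sheets consecutively along these sets.

\begin{theo}\label{T2}
Suppose that each $E_k$ is a DCT set and $\sigma_k'>0$ a.e.\ on $E_k$. Then there are points $\alpha_\n\in\T$ such that
\[
\lim_{\n\in\Lambda}\left(\frac{Q_{\n_l}(z)}{Q_\n(z)}-F^{(l)}(z;\alpha_\n)\right)=0,\qquad \K\subset\C\setminus(\wD_1\cup X_1),
\]
and $\lim_{\n\in\Lambda}(\alpha_{\n_l}-\alpha_\n)=\beta_l$. The points $\beta_l\in\T$ and the functions $F^{(l)}$ depend only on $E_1,\ldots,E_m$. Each $F^{(l)}$ is meromorphic in $z\in\overline\C\setminus E_1$ and continuous on $(\C\setminus\wD_1)\times\T$.
\end{theo}

Let $g_k$ be the Green function of $\overline\C\setminus E_k$ with pole at infinity, and $\omega_k$ the equilibrium measure of $E_k$.

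\begin{theo}\label{T3}
Suppose, in addition, that for $k=1,\ldots,m$
\begin{align}
\sum_{x\in X_k}g_k(x)&<\infty,\label{Bl}\\
\int\log\sigma_k'\,d\omega_k&>-\infty.\label{Sz}
\end{align}
Then in Theorem \ref{T2} one can take $\alpha_\n=\alpha_*+n_1\beta_1+\cdots+n_m\beta_m$ with a fixed $\alpha_*\in\T$, and
\[
\lim_{\n\in\Lambda}\frac{Q_\n(z)}{\Phi_\n(z)}=1,\qquad \K\subset\overline\C\setminus(\wD_1\cup X_1),
\]
where $\Phi_\n$ is the explicit function \eqref{Phi} with $k=1$, divided by its leading coefficient. The sequence $\{c_n\}$ is the sum of an almost periodic sequence and one that tends to zero.
\end{theo}

When the $E_k$ are intervals, $\T$ is a point and we recover the asymptotics of \cite{ALR}, \cite{LL} and \cite{Apt}. Other orderings of the components of $\n$ are discussed in Remark \ref{order}. The direct Cauchy theorem cannot be omitted from Theorem \ref{T2} even for $m=1$, since there are Widom sets on which no reflectionless Jacobi matrix is almost periodic \cite{VY}. We do not treat the polynomials $Q_\n$ with $n_1-n_m$ unbounded.

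Section 2 reduces the problem to orthogonality with respect to varying measures. In Section 3 we prove a Remling theorem for such measures, which takes the place of the results of \cite{BCL} used in \cite{LL}. Section 4 solves the inversion problem that identifies the possible limits with points of $\T$. In Section 5 we prove the theorems in a more general form, with explicit limits and for a whole cone of indices.

\section{Functions of second type and their zeros}

A {\em Herglotz function} is a holomorphic function on the upper half-plane $\C^+$ with non-negative imaginary part. Boundary values on $\R$ are taken from above. We use freely that a function of bounded type in a half-disc which vanishes on a boundary set of positive measure is identically zero.

It is convenient to index the functions of second type by their numbers of zeros. For $\N=(N_1,\ldots,N_m)$ with positive integer components, put $N_0=N_{m+1}=0$.

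\begin{defn}
A {\em chain} is a system $(\Psi_0,\ldots,\Psi_m)$ of the form
\[
\Psi_0=\pi_0,\qquad \Psi_k(z)=\pi_k(z)+\int\frac{\Psi_{k-1}(x)}{z-x}\,d\sigma_k(x),
\]
where the $\pi_k$ are real polynomials. It has {\em index} $\N$ if $\Psi_k=\mathcal O(z^{d_k})$ at infinity, where
\begin{equation}\label{orders}
d_0=N_1,\qquad d_k=N_{k+1}-N_k-1,\quad k=1,\ldots,m .
\end{equation}
A sequence $\Lambda$ of indices is {\em admissible} if, for $k=1,\ldots,m$, we have $N_k\to\infty$ and $N_{k-1}+N_{k+1}-2N_k$ is bounded above.
\end{defn}

If $n_1\ge\cdots\ge n_m\ge1$, then $\Psi_{\n,k}=\mathcal O(z^{-n_k-1})$ for $k\ge1$ (see \cite{GRS} or \cite[Sections 2 and 3]{LL}). So the $\Psi_{\n,k}$ form a chain of index
\begin{equation}\label{nN}
N_k=n_k+\cdots+n_m ,
\end{equation}
and the sequences of the introduction are admissible. The multi-level Hermite-Pad\'e forms of \cite{Lys} and \cite{GL} are also chains, up to signs and the order of the measures. A translate $\Lambda+\e$, $\e\in\Z^m$, of an admissible sequence is admissible once finitely many terms are dropped.

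The next two lemmas use the standard arguments of \cite{GRS}, \cite{ALR} and \cite{LL}.

\begin{lem}\label{zeros}
For each $\N$ there is a unique chain $(\Psi_{\N,k})$ of index $\N$ with $\Psi_{\N,0}$ monic. The orders \eqref{orders} are exact. The function $\Psi_{\N,k}$ has exactly $N_{k+1}$ zeros in $\C\setminus\Delta_k$, and they are simple and interior to $\Delta_{k+1}$.

Let $Q_{\N,k+1}$ be the monic polynomial with these zeros. If $\e$ is a coordinate vector, then $Q_{\N+\e,k}/Q_{\N,k}$ is a Herglotz function up to sign. For every fixed $\e\in\Z^m$, this quotient and its reciprocal are bounded on compact subsets of $\C\setminus\Delta_k$, uniformly in $\N$.
\end{lem}

\begin{proof}
Take any non-zero chain and any integers $d_k$ with $\Psi_k=\mathcal O(z^{d_k})$. Let $\Psi_i$ be its first non-zero member, which is a polynomial. The later members are non-zero because the supports are infinite. For $k\ge i$, let $Z_k$ be the number of zeros of $\Psi_k$ in $\C\setminus\Delta_k$, and $Y_k\le Z_k$ the number of its sign changes in the interior of $\Delta_{k+1}$. Thus $Y_m=0$ and $Z_i\le d_i$.

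Let $k>i$, and let $W$ be a real polynomial without zeros on $\Delta_k$ such that $\Psi_k/W$ is holomorphic in $\C\setminus\Delta_k$. Integrating $z^j\Psi_k/W$ around $\Delta_k$ gives
\begin{equation}\label{orth}
\int x^j\,\Psi_{k-1}(x)\frac{d\sigma_k(x)}{W(x)}=0,\qquad 0\le j\le\deg W-d_k-2 .
\end{equation}
Hence $Z_k\le Y_{k-1}+d_k+1$. Adding these inequalities, we get
\begin{equation}\label{count}
0\le\sum_{k\ge i}(Z_k-Y_k)\le m-i+\sum_{k\ge i}d_k .
\end{equation}

Now let $d_k$ be given by \eqref{orders}. The free coefficients outnumber the linear conditions by $\sum_k(d_k+1)=1$, so a non-zero chain of index $\N$ exists. The right side of \eqref{count} equals $0$ if $i=0$ and $-N_i-1$ if $i\ge1$. Therefore $i=0$, no $d_k$ can be lowered, and all the inequalities are equalities. This gives $Y_k=Z_k=N_{k+1}$, and also uniqueness.

Let $\e$ be a coordinate vector and $c\in\R$. The non-zero chain $(\Psi_{\N+\e,k}-c\Psi_{\N,k})$ satisfies \eqref{orders} with a single $d_k$ increased by one. So again $i=0$, and the sum in \eqref{count} is at most $1$. Non-real zeros come in pairs, so there are none. Thus $\Psi_{\N+\e,k-1}/\Psi_{\N,k-1}$ takes no real value in $\C^+$, and its zeros and poles on $\Delta_k$ are simple and alternate. They are the zeros and poles of $Q_{\N+\e,k}/Q_{\N,k}$. This proves the last two assertions for coordinate vectors, and the bounds for general $\e$ follow by multiplication.
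\end{proof}

In the next lemma we omit the subscript $\N$ and put $Q_0=q_0=q_{m+1}=G_0=1$.

\begin{lem}\label{var}
There are unique constants $\kappa_k>0$ with the following property. For $k=1,\ldots,m$ put
\begin{equation}\label{wG}
q_k=\kappa_kQ_k,\qquad w_k=\pm\frac{G_{k-1}}{q_{k-1}q_{k+1}},\qquad G_k(z)=\int\frac{q_k^2(x)w_k(x)}{z-x}\,d\sigma_k(x),
\end{equation}
with the sign that makes $w_k$ positive on $\Delta_k$. Then $q_k$ is the orthonormal polynomial of degree $N_k$ for $w_kd\sigma_k$. Moreover, for some real $C_k\ne0$,
\begin{equation}\label{fact}
\Psi_{k-1}=C_k\,w_kq_kq_{k+1},\qquad \Psi_k=C_k\,\frac{G_kq_{k+1}}{q_k}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{orth}, the measure $\Psi_{k-1}d\sigma_k/Q_{k+1}$ annihilates polynomials of degree less than $N_k$. The function $Q_k\Psi_k/Q_{k+1}$ is holomorphic off $\Delta_k$ and vanishes at infinity, so Cauchy's formula gives
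\begin{equation}\label{cau}
\frac{Q_k(z)\Psi_k(z)}{Q_{k+1}(z)}=\int\frac{Q_k(x)\Psi_{k-1}(x)}{Q_{k+1}(x)}\,\frac{d\sigma_k(x)}{z-x}.
\end{equation}
The measure on the right has constant sign. Define $G_k$ as the multiple of \eqref{cau} which is the Cauchy transform of a probability measure. Then $\Psi_{k-1}$ is a multiple of $G_{k-1}Q_k/Q_{k-1}$, so $Q_k$ is orthogonal with respect to $|G_{k-1}/(Q_{k-1}Q_{k+1})|\,d\sigma_k$. If $\|Q_k\|$ is its norm for this measure, orthonormality of the $q_k$ means that
\begin{equation}\label{cartan}
2\log\kappa_k-\log\kappa_{k-1}-\log\kappa_{k+1}=-2\log\|Q_k\|,\qquad \kappa_0=\kappa_{m+1}=1 .
\end{equation}
This linear system is non-singular. The formula for $G_k$ and \eqref{fact} now follow from \eqref{cau}.
\end{proof}

\section{Varying measures and reflectionless limits}

In this section $\mu$ is a finite positive measure with infinite compact support. The sets $\Delta,E,X,A$ are attached to it as in the introduction.

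\begin{defn}
A {\em varying system} is a sequence of integers $N=N_\nu\to\infty$ and of measures
\[
d\rho_\nu=w_\nu\,d\mu,\qquad w_\nu=h_\nu/|T_\nu| .
\]
Here the $T_\nu$ are real polynomials whose zeros lie in a fixed compact set $K\subset\R\setminus\Delta$, and $\deg T_\nu-2N$ is bounded above. The $h_\nu$ are holomorphic in a fixed neighborhood of $\Delta$, where they converge uniformly to a function $h$. Both $h_\nu$ and $h$ are positive on $\Delta$.
\end{defn}

Let $p_j$ be the orthonormal polynomials of $\rho_\nu$, and $r_j$ the Cauchy transform of $p_jd\rho_\nu$. Let $\theta=\theta_\nu\le|\Delta|$ be the quotient of the leading coefficients of $p_N$ and $p_{N+1}$. Put
\[
M_\nu^-=\theta\,\frac{p_{N+1}}{p_N},\qquad M_\nu^+=-\theta\,\frac{r_{N+1}}{r_N},\qquad G_\nu(z)=p_N(z)r_N(z)=\int\frac{p_N^2(x)\,d\rho_\nu(x)}{z-x}.
\]
We recall some consequences of the three-term recurrence. The $M_\nu^\pm$ are Herglotz functions, locally bounded in $\C\setminus\Delta$ uniformly in $\nu$. The function $-M_\nu^+/\theta^2$ is the Cauchy transform of a probability measure on $\Delta$. Finally,
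\begin{equation}\label{wr}
\theta(p_{N+1}r_N-p_Nr_{N+1})=1,\qquad M_\nu^++M_\nu^-=1/G_\nu .
\end{equation}
We call the system {\em convergent} if the $M_\nu^\pm$ have limits $M^\pm$ in $\C\setminus\Delta$. Then $G_\nu\to G=1/(M^++M^-)$, and $G$ has no zeros in $\C\setminus\Delta$. Every system has a convergent subsequence.

In the proofs below we may pass to subsequences, and we may therefore assume that
\[
w_\nu=h_\nu/S^2,\qquad \deg S\le N-1,
\]
where $S=S_\nu$ is a real polynomial with zeros in $K$. To see this, group the zeros of $T_\nu$ on each side of $\Delta$ in consecutive pairs, and replace each pair by a double zero at one of its points. Then discard the unpaired zeros and a bounded number of pairs. The total displacement of the zeros is bounded. So the correcting factor and its reciprocal are uniformly bounded near $\Delta$, and along a subsequence it can be absorbed in $h_\nu$.

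Put $d\mu_\nu=h_\nu d\mu$ and $\eta_\nu=S^2/p_N^2$. Consider the real polynomials
\begin{equation}\label{tj}
t_j(z)=\widehat\mu_\nu(z)p_j(z)-S^2(z)r_j(z)=\int\frac{p_j(z)S^2(x)-S^2(z)p_j(x)}{z-x}\,d\rho_\nu(x)
\end{equation}
and the M\"obius transformations
\[
L_z(\zeta)=\theta\,\frac{\zeta p_{N+1}(z)-t_{N+1}(z)}{\zeta p_N(z)-t_N(z)} .
\]
By \eqref{wr} and \eqref{tj},
\begin{equation}\label{det}
\theta(t_{N+1}p_N-t_Np_{N+1})=S^2,\qquad L_z(\widehat\mu_\nu(z))=-M_\nu^+(z).
\end{equation}
In particular, $L_x$ is an automorphism of $\C^+$ for $x\in\Delta$.

\begin{lem}\label{mob}
For $z\in\C^+$, $L_z$ maps $\C^+$ into itself. The function $t_N/p_N$ is the Cauchy transform of a positive measure $\mu_\nu^0$ carried by the zeros of $p_N$. We have $\mu_\nu^0\to h\,d\mu$ weakly, and $\eta_\nu\to0$ locally uniformly in $\C\setminus\Delta$.
\end{lem}

\begin{proof}
For $\tau\in\R$ put $p=\theta p_{N+1}+\tau p_N$ and $t=\theta t_{N+1}+\tau t_N$. For $\tau=\infty$ put $p=p_N$ and $t=t_N$. The zeros $y_i$ of $p$ are real and simple. They are the nodes of a quadrature formula for $\rho_\nu$ with positive weights $\ell_i$, exact in degree $2N-1$. Applying it in \eqref{tj}, we get
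\[
\frac{t(z)}{p(z)}=\sum_i\frac{\ell_iS^2(y_i)}{z-y_i},\qquad \sum_i\ell_iS^2(y_i)=\mu_\nu(\Delta).
\]
The equation $L_z(\zeta)=-\tau$ means that $\zeta=t(z)/p(z)$, which is impossible for $z,\zeta\in\C^+$. Since $L_z(\zeta)\in\C^+$ for $z$ near $\Delta$, the first assertion follows by connectedness. The second is the case $\tau=\infty$.

The functions
\begin{equation}\label{pade}
\widehat\mu_\nu-\widehat\mu_\nu^{\,0}=S^2r_N/p_N=\eta_\nu G_\nu
\end{equation}
form a normal family in $\overline\C\setminus\Delta$, and have $2N+1$ zeros in the compact set $K\cup\{\infty\}$. By Hurwitz's theorem they tend to zero. This gives the last two assertions.
\end{proof}

The next proof borrows from S.~V. Breimesser and D.~B. Pearson \cite{BP} (see also \cite{Rem}) the idea of freezing the boundary value of the Cauchy transform. We use weak-$*$ convergence in place of their value distribution estimates.

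\begin{lem}\label{refl}
For every convergent varying system,
\begin{equation}\label{rl}
M^+=-\overline{M^-},\qquad G=-i|G|,\qquad \im M^\pm=\frac1{2|G|}>0\qquad\mbox{a.e. on }A .
\end{equation}
If $|A|>0$, then $\liminf\theta_\nu>0$ for every varying system.
\end{lem}

\begin{proof}
Let $d$ be the pseudohyperbolic distance in $\C^+$, and $c(\zeta)=(\zeta-i)/(\zeta+i)$. Then $|c(\zeta)-c(\zeta')|\le2d(\zeta,\zeta')$ and $c(-\overline\zeta)=\overline{c(\zeta)}$. The functions $\widehat\mu_\nu-h_\nu\widehat\mu$ are holomorphic and converge uniformly near $\Delta$. So, for a.e.\ $x\in A$, $\widehat\mu_\nu(x)$ converges to a point of the open lower half-plane. Fix $\delta>0$. Up to a null set, $A$ is covered by countably many sets of the form
\[
B=\{x\in A:\ d(\overline{\widehat\mu_\nu(x)},\zeta)\le\delta\ \mbox{ for all }\nu\ge\nu_0\},\qquad \zeta\in\C^+ .
\]
Fix one of them and put $H_\nu(z)=L_z(\zeta)$. By Lemma \ref{mob}, this is a Herglotz function and
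\[
M_\nu^--H_\nu=\frac{\eta_\nu}{\zeta-\widehat\mu_\nu^{\,0}}\longrightarrow0\qquad\mbox{in }\C^+,
\]
since the denominator has modulus at least $\im\zeta$. For $x\in B$, the real transformation $L_x$ preserves $d$. So \eqref{det} gives
\[
\big|\overline{c(M_\nu^+)}-c(H_\nu)\big|\le2\delta\qquad\mbox{a.e. on }B,\quad\nu\ge\nu_0 .
\]
The functions $c(M_\nu^+)$ and $c(H_\nu)$ are holomorphic, bounded by one, and converge in $\C^+$. Hence their boundary values converge weak-$*$ in $L^\infty(\R)$. The inequality survives weak-$*$ limits, so $|\overline{c(M^+)}-c(M^-)|\le2\delta$ a.e.\ on $B$, and thus a.e.\ on $A$. Letting $\delta\to0$ gives the first relation in \eqref{rl}. The others follow from $1/G=M^++M^-=2i\im M^-$.

If $\theta_\nu\to0$ along a convergent subsequence, then $M^+\equiv0$. This contradicts \eqref{rl} when $|A|>0$.
\end{proof}

We now compare two systems. A star marks the objects attached to the second one.

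\begin{lem}\label{rel}
Let $|A|>0$ and $e\in\Z$. Let $(\rho_\nu,N)$ and $(\rho_\nu^*,N+e)$ be convergent varying systems with $d\rho_\nu^*=\gamma_\nu d\rho_\nu$. Suppose that the $\gamma_\nu$ are holomorphic and converge uniformly near $\Delta$ to a function $\gamma$, positive on $\Delta$. Then the leading coefficient of $F_\nu=p^*_{N+e}/p_N$ is bounded away from $0$ and $\infty$. If $F_\nu\to F\not\equiv0$ locally uniformly in $\C\setminus\Delta$, then
\begin{equation}\label{mod}
\gamma\,|F|^2=G^*/G\qquad\mbox{a.e. on }A .
\end{equation}
\end{lem}

\begin{proof}
By the extremal property of monic orthogonal polynomials, the leading coefficients of $p^*_{N+e}$ and $p_{N+e}$ are comparable. Those of $p_{N+e}$ and $p_N$ are comparable by Lemma \ref{refl}, applied to the systems $(\rho_\nu,N+j)$, $|j|\le|e|$.

For each $j$, the function $\gamma_\nu p^*_{N+e}r_j-p_jr^*_{N+e}$ equals
\[
\int\frac{(\gamma_\nu p^*_{N+e})(z)\,p_j(x)-p_j(z)\,(\gamma_\nu p^*_{N+e})(x)}{z-x}\,d\rho_\nu(x).
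\]
So it is holomorphic near $\Delta$ and real on $\Delta$. Take $j=N$ and $j=N+1$, multiply the second function by $-\theta$, and pass to the limit on a contour around $\Delta$. We find that
\[
J_0=\gamma FG-G^*/F,\qquad J_1=\gamma FGM^++M^-G^*/F
\]
extend holomorphically across $\Delta$, with real values there. Since $\gamma F=M^-J_0+J_1$, the function $F$ has finite non-zero boundary values a.e. By \eqref{rl}, the equations $\im J_0=\im J_1=0$ become
\[
\re(F\overline\zeta)\left(\gamma|G|-|G^*|/|F|^2\right)=0\qquad\mbox{for }\zeta=1\mbox{ and }\zeta=M^-,
\]
a.e.\ on $A$. There $1$ and $M^-$ span $\C$ over $\R$, so the second factor vanishes.
\end{proof}

\begin{lem}\label{gap}
For a convergent varying system, $G$ is the Cauchy transform of a probability measure on $E$. The functions $M^\pm$ are meromorphic in $\C\setminus E$, and each zero of $G$ there is a pole of exactly one of them. Let $D^-$ be the set of poles of $M^-$ in $\C\setminus E$, and let $y\in\R\setminus E$. In every sufficiently small disc about $y$, the polynomial $p_N$ has exactly $\mathbf 1_X(y)+\mathbf 1_{D^-}(y)$ zeros for all large $\nu$.
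\end{lem}

\begin{proof}
By orthogonality, $Sr_N$ is the Cauchy transform of $(p_N/S)\,d\mu_\nu$. Its square is $\eta_\nu G_\nu^2$, which tends to zero off $\Delta$. Hence the functions $h_\nu p_N/S$, which are bounded in $L^2(\mu)$, tend weakly to zero. In particular they tend to zero at each point of $X$. So the weak limit of $p_N^2d\rho_\nu$ is carried by $E$. Since $G'<0$ on $\R\setminus E$, the zeros of $G$ are simple. The representing measures of $M^\pm$ add up to that of $1/G$, so off $E$ these functions can only have simple poles at zeros of $G$.

Let $\chi=\mathbf 1_X(y)$, and let $\delta\in\{0,1\}$ be the order of the zero of $G$ at $y$. Take a closed disc $U$ about $y$ containing no other point of $\supp\mu$ and no other zero of $G$. For large $\nu$, $G_\nu=p_Nr_N$ has no zeros near $\partial U$. Suppose that in $U$ the polynomial $p_N$ has $\chi+k^-$ zeros, and the holomorphic function $(z-y)^\chi r_N$ has $k^+$ zeros. The weak convergence of $\mu_\nu^0$ gives $k^-\ge0$ for large $\nu$. The argument principle gives $k^-+k^+=\delta$. It therefore suffices to show that, if $k^\pm=0$ for infinitely many $\nu$, then $M^\pm$ has no pole at $y$.

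If $k^+=0$, then $M_\nu^+$ is holomorphic in $U$. If $k^-=\chi=0$, then $M_\nu^-$ is holomorphic in $U$. The claim is clear in these cases. Let $k^-=0$ and $\chi=1$, and let $y_\nu$ be the only zero of $p_N$ in $U$. By \eqref{det}, the product of the residues of $M_\nu^-$ and $t_N/p_N$ at $y_\nu$ is the value at $y_\nu$ of the holomorphic function $-(z-y_\nu)^2\eta_\nu(z)$. By \eqref{pade} and Lemma \ref{mob}, $\eta_\nu\to0$ uniformly on $\partial U$, so this value tends to zero. The residue of $t_N/p_N$ tends to $h(y)\mu(\{y\})>0$. Hence the residue of $M_\nu^-$ tends to zero, as required.
\end{proof}

\section{Divisors and the inversion problem}

Let $E=[a,b]\setminus\bigcup_j(a_j,b_j)$ be regular for the Dirichlet problem, and let $\Omega=\overline\C\setminus E$. Denote by $g(z,y)$ the Green function of $\Omega$, extended by zero to $E$, and by $\omega^z$ the harmonic measure at $z$. Put $g=g(\cdot,\infty)$, $\omega=\omega^\infty$, and $P[f](z)=\int f\,d\omega^z$. For real $y$,
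\begin{equation}\label{green}
P[\log|\cdot-y|](z)=\log|z-y|+g(z,y)-g(z).
\end{equation}
When $z$ stays in a compact subset of $\Omega$, Harnack's inequality gives $\omega^z\le C\omega$, and $g(z,y)\le Cg(y)$ for $y$ near $E$. The function $g$ is concave on each gap. {\em Widom's condition} is
\[
\sum_j\max_{[a_j,b_j]}g<\infty .
\]
We use two known consequences of it (see \cite{SY}, where the second is Theorem D, and \cite{VY}).

\begin{itemize}
\item[(W1)] The measure $\omega$ and Lebesgue measure on $E$ are mutually absolutely continuous.
\item[(W2)] Let $F\not\equiv0$ be meromorphic in $\Omega$, real on $\R\setminus E$, and Herglotz up to sign. Suppose that it has at most one pole in each component of $\overline\R\setminus E$. Then $\log|F|\in L^1(\omega)$ and $F$ has no singular inner factor, that is,
\[
\log|F|=P[\log|F|]+\sum_{F(y)=\infty}g(\cdot,y)-\sum_{F(y)=0}g(\cdot,y).
\]
\end{itemize}
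The {\em direct Cauchy theorem} holds if every $F$ in the Smirnov class of $\Omega$, with $F(\infty)=0$ and boundary values in $L^1(E,dx)$, is the Cauchy integral of its boundary values \cite{VY}. We use it in the following form.
\begin{itemize}
\item[(W3)] Let $F$ be holomorphic in $\Omega$ and real on $\R\setminus E$, with $F(\infty)=0$. If $\log|F|\le P[f]$ for some $f\in L^1(\omega)$, and $\int_E|F|\,dx<\infty$, then $F$ is the Cauchy transform of the measure $-\pi^{-1}\im F(x)\,dx$ on $E$.
\end{itemize}
From now on $E$ is a DCT set.

\begin{lem}\label{semi}
Let $H_\nu$ be non-zero Herglotz functions converging in $\C^+$ to $H\not\equiv0$. Then the functions $\log|H_\nu|$ are bounded in $L^1(\omega)$, and at each point of $\Omega$
\[
\lim P[\log|H_\nu|]=P[\log|H|],\qquad \limsup P[\log\im H_\nu]\le P[\log\im H].
\]
\end{lem}

\begin{proof}
The functions $\log H_\nu$ have bounded imaginary parts. Transplanted to the unit disc, they are bounded in the Hardy space $H^2$. So $\log|H_\nu|\to\log|H|$ weakly in $L^2(E,dx)$. The harmonic majorants $\sqrt2\,\re(-iH_\nu)^{\pm1/2}$ show that $\int_E|H_\nu|^{\pm1/2}dx\le C$. Since $\pi\omega'\le|\widehat\omega|$, (W2) gives $\omega'\log\omega'\in L^1(E,dx)$.

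Apply the inequality $st\le e^s+t\log^+t$ with $s=\frac14\big|\log|H_\nu|\big|$ and $t=\omega'$. With the Cauchy-Schwarz inequality, it shows that $\int_{\omega'>R}\big|\log|H_\nu|\big|\,d\omega\to0$ as $R\to\infty$, uniformly in $\nu$. The first two assertions follow. The representing measures of $H_\nu$ converge vaguely, so the third is the weak upper semicontinuity of relative entropy \cite[Section 5]{KS}.
\end{proof}

As in \cite{SY}, a {\em divisor} is a family $D=\{(\lambda_j,\varepsilon_j)\}$ with $\lambda_j\in[a_j,b_j]$ and $\varepsilon_j=\pm1$. The two signs are identified when $\lambda_j$ is an end point. The set $\mathcal D(E)$ of divisors is thus a product of circles, and is compact. Let $D^\pm$ be the set of those $\lambda_j\in(a_j,b_j)$ with $\varepsilon_j=\pm1$. Put
\[
G_D(z)=\frac1{\sqrt{(z-a)(z-b)}}\prod_j\frac{z-\lambda_j}{\sqrt{(z-a_j)(z-b_j)}} .
\]
By the exponential representation of Herglotz functions, these are exactly the Cauchy transforms of probability measures on $E$ which are purely imaginary a.e.\ on $E$. In particular, $\int_E|G_D|\,dx<\infty$. By (W2),
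\begin{equation}\label{GD}
\log|G_D|=P[\log|G_D|]-g-\sum_jg(\cdot,\lambda_j).
\end{equation}
Define
\begin{equation}\label{uD}
u_D=\frac12P[\log|G_D|]-\sum_{\lambda\in D^-}g(\cdot,\lambda)=\frac12\Big(\log|G_D|+g+\sum_j\varepsilon_jg(\cdot,\lambda_j)\Big).
\end{equation}
By Widom's condition the last series converges uniformly in $D$. So $u_D$ depends continuously on $D$, uniformly on compact subsets of $\overline\C\setminus[a,b]$.

We say that a pair of Herglotz functions $(M^+,M^-)$ {\em has divisor} $D$ if $M^++M^-=1/G_D$ and $M^\mp$ is holomorphic at the points of $D^\pm$. A pair has at most one divisor.

For one interval, formulas like \eqref{sze} below are known; see \cite{DY} and the references there. The use of entropy to prove them goes back to \cite{KS} and \cite{CSZ}.

\begin{lem}\label{szego}
Suppose that the set of accumulation points of $\supp\mu$ is $E$, and that $\mu'>0$ a.e.\ on $E$. Then the limit $(M^+,M^-)$ of a convergent varying system has a divisor $D$. If moreover $\sum_{x\in X}g(x)<\infty$, then
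\begin{equation}\label{sze}
\lim_\nu\Big(\log|p_N|-Ng+\frac12P[\log w_\nu]\Big)=u_D+v_\mu,\qquad\K\subset\Omega\setminus(X\cup D^-),
\end{equation}
where
\[
v_\mu=-\frac12P[\log(2\pi\mu')]-\sum_{x\in X}g(\cdot,x).
\]
Here $v_\mu\equiv+\infty$ if $\int\log\mu'\,d\omega=-\infty$.
\end{lem}

\begin{proof}
The first assertion follows from Lemmas \ref{refl} and \ref{gap}. Note that $\log^+\mu'\in L^1(\omega)$, because $\pi\mu'\le|\widehat\mu|$. We claim that
\begin{equation}\label{ent}
\lim_\nu P[\log(w_\nu p_N^2)]=P[\log|G|]-P[\log(2\pi\mu')],\qquad\K\subset\Omega .
\end{equation}
Since $M_\nu^-$ is real on $\R$, \eqref{wr} gives
\[
\pi\mu'w_\nu p_N^2=-\im G_\nu=|G_\nu|^2\im M_\nu^+\qquad\mbox{a.e. on }E .
\]
By \eqref{rl}, $|G|^2\im M^+=|G|/2$. So Lemma \ref{semi} shows that the upper limit in \eqref{ent} is at most the right side.

For the lower limit, put
\[
f_\nu(z)=L_z^{-1}(-M^+(z))=\widehat\mu_\nu^{\,0}(z)+\frac{\eta_\nu(z)}{M_\nu^-(z)+M^+(z)} .
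\]
By Lemma \ref{mob}, $-f_\nu$ is a Herglotz function, and $f_\nu$ tends to the Cauchy transform of $h\,d\mu$. Taking imaginary parts on $E$, we get
\[
w_\nu p_N^2=\frac{h_\nu}{\eta_\nu}=\frac{h_\nu\im M^+}{|M_\nu^-+M^+|^2\,|\im f_\nu|}\qquad\mbox{a.e. on }E .
\]
Apply Lemma \ref{semi} to $M_\nu^-+M^+$ and to $-f_\nu$. It shows that the lower limit in \eqref{ent} is at least the right side. It also shows that the harmonic functions $P[\log(w_\nu p_N^2)]$ are locally uniformly bounded below. Harnack's inequality now gives \eqref{ent}.

By \eqref{green},
\[
\log|p_N|-Ng=P[\log|p_N|]-\sum_{p_N(y)=0}g(\cdot,y).
\]
It remains to prove that the last sum tends to $\sum_Xg(\cdot,x)+\sum_{D^-}g(\cdot,\lambda)$. Lemma \ref{gap} accounts for the zeros outside any neighborhood of $E$. Each zero in $\Omega$ lies in the closure $I$ of a bounded component of $\R\setminus\supp\mu$, and each such $I$ contains at most one zero. Moreover,
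\[
\sum_I\max_Ig\le2\sum_{x\in X}g(x)+\sum_j\max_{[a_j,b_j]}g<\infty .
\]
So the zeros with $g(y)<\epsilon$ contribute at most $C\sum_I\min(\epsilon,\max_Ig)$. This tends to zero with $\epsilon$, uniformly in $\nu$.
\end{proof}

Let $u$ be symmetric with respect to $\R$ and harmonic in $\Omega$, except for isolated logarithmic singularities on $\overline\R$ with integer coefficients. Let $\Gamma^j$ be a circle which avoids the singularities and separates $E^j=E\cap[b_j,b]$ from the rest of $E$ and from infinity. The {\em periods} of $u$ are
\[
\per_ju=\frac1{2\pi}\int_{\Gamma^j}\frac{\partial u}{\partial n}\,|dz|\pmod1 .
\]
They all vanish if and only if $u=\log|F|$ for a function $F$ meromorphic in $\Omega$. We then write $F=\Exp u$ for the choice with positive leading coefficient at infinity. It is real on $\R\setminus E$.

We now take $m$ DCT sets $E_k$ with $\wD_k\cap\wD_{k+1}=\emptyset$. A subscript $k$ marks the objects attached to $E_k$, and $\wD_0=\wD_{m+1}=\emptyset$. Consider vectors $u=(u_1,\ldots,u_m)$, where $u_k$ is defined on $\Omega_k$ and is continuous on the neighboring sets $E_{k\pm1}$. Put $u_0=u_{m+1}=0$ and
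\[
(\mathcal Pu)_k=\frac12P_k[u_{k-1}+u_{k+1}],\qquad \mathcal Ru=\sum_{j\ge0}\mathcal P^ju .
\]
This is the iteration used in \cite{Apt} and \cite{GL} for intervals. In the uniform norm, $\mathcal P$ is dominated by the matrix with entries $1/2$ next to the diagonal and $0$ elsewhere. Its spectral radius is $\cos\frac\pi{m+1}<1$. Hence $\mathcal Rf$ is the unique solution of $u=f+\mathcal Pu$. The function $(\mathcal Rf)_k-f_k$ is harmonic in $\Omega_k$ and continuous on $\overline\C$. It is bounded by a constant times the largest of the uniform norms of the $f_i$ on $E_{i\pm1}$.

Let $\mathcal D=\mathcal D(E_1)\times\cdots\times\mathcal D(E_m)$. For $D=(D_1,\ldots,D_m)\in\mathcal D$ define, with $G_{D_0}=1$,
\begin{equation}\label{abel}
f_k^D=u_{D_k}-\frac12P_k[\log|G_{D_{k-1}}|],\qquad U^D=\mathcal Rf^D,\qquad \mathcal A(D)=-\per U^D\in\T .
\end{equation}
Here $\per$ collects all the periods of all the components. For $m=1$, the next theorem is the Jacobi inversion theorem of M. Sodin and P. Yuditskii \cite{SY}.

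\begin{theo}\label{inv}
The map $\mathcal A:\mathcal D\to\T$ is a homeomorphism.
\end{theo}

\begin{proof}
Both spaces are compact, so it suffices to show that $\mathcal A$ is a continuous bijection.

{\em Continuity and surjectivity.} Fix a gap $j$ of $E_k$, and let $(\lambda,\varepsilon)$ be the corresponding coordinate of $D$. By \eqref{uD}, the function
\[
U_k^D(z)-\tfrac12\big(\log|z-\lambda|+\varepsilon g_k(z,\lambda)\big)
\]
is harmonic near a fixed circle $\Gamma^j$ and depends continuously on $D$. By \eqref{green}, the subtracted term has period $\frac\varepsilon2\omega_k^\lambda(E_k^j)$. Therefore
\[
\mathcal A(D)_{k,j}=-\tfrac\varepsilon2\,\omega_k^\lambda(E_k^j)+\phi_{k,j}(D)\pmod1,
\]
where $\phi_{k,j}$ is continuous and real valued. As $\lambda$ crosses the gap, $\omega_k^\lambda(E_k^j)$ goes continuously from $0$ to $1$. So the first term is a circle map of degree $\pm1$, and $\mathcal A$ is continuous.

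Choose finitely many coordinates and freeze the other coordinates of $D$. The resulting map between finite-dimensional tori is homotopic to a product of circle maps of degree $\pm1$, so it is onto. By compactness, $\mathcal A$ is onto.

{\em Injectivity.} Let $\mathcal A(D)=\mathcal A(D^*)$. Write $G_k=G_{D_k}$ and $G_k^*=G_{D_k^*}$, and put
\[
F_k=\Exp(U_k^{D^*}-U_k^D),\qquad F_0=F_{m+1}=1,\qquad \varphi_k=\frac{F_{k+1}G_k^*}{F_kG_k},\quad 0\le k\le m .
\]
Each $\varphi_k$ is holomorphic in $\overline\C\setminus(\wD_k\cup\wD_{k+1})$. For $1\le k\le m$ we have
\[
\varphi_{k-1}=B_kF_k,\qquad B_k=\frac{G_{k-1}^*}{G_{k-1}F_{k-1}},
\]
and $B_k$, $F_{k+1}$ are holomorphic near $\wD_k$ and positive on it.

In $\C^+$, a convergent sum of Green functions with real poles is the Poisson integral of its values on $\R$, which vanish on $E_k$. So it has boundary value zero a.e.\ on $E_k$. It follows from \eqref{uD} and \eqref{abel} that $F_k$ is of bounded type in $\C^+$ and
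\[
|F_k|^2=\frac{G_k^*}{G_k}\,\frac{F_{k+1}}{B_k},\qquad\mbox{that is,}\qquad \varphi_k=\overline{\varphi_{k-1}}\qquad\mbox{a.e. on }E_k .
\]
Let $c=\varphi_0(\infty)$, which is real. If one $\varphi_k$ is identically $c$, then all are. Suppose that none is, and consider
\begin{align*}
H_k&=(\varphi_{k-1}-c)(\varphi_k-c)\,G_k\\
&=B_kF_{k+1}\,G_k^*-cB_k\,(F_kG_k)-cF_{k+1}\,(G_k^*/F_k)+c^2G_k .
\end{align*}
By \eqref{GD} and \eqref{uD}, the functions $F_kG_k$ and $G_k^*/F_k$ are holomorphic in $\Omega_k$ and vanish at infinity. The logarithms of their moduli are at most $\frac12P_k[\log|G_kG_k^*|]+C$. Their boundary values are at most $C|G_kG_k^*|^{1/2}$ in modulus, which is integrable. So (W3) applies to them, as it does to $G_k$ and $G_k^*$. The coefficients of these four functions in $H_k$ are holomorphic near $\wD_k$ and real on it. Hence
\begin{equation}\label{Hk}
H_k=\widehat\tau_k+R_k,\qquad d\tau_k=-\frac1\pi\im H_k\,dx=\frac1\pi|\varphi_k-c|^2|G_k|\,dx\ \mbox{ on }E_k,
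\end{equation}
where $R_k$ is holomorphic off $\wD_{k-1}\cup\wD_{k+1}$ and real on $\wD_k$.

Surround each $\wD_k$ by a circle $\Gamma_k$ on which $H_k\ne0$, so that consecutive circles bound disjoint closed discs. Write $\ind_k$ for the winding number along $\Gamma_k$. We claim that $\ind_kH_k\ge-1$. Indeed, replace $\tau_k$ in \eqref{Hk} by a positive measure with finitely many atoms in $\wD_k$, so close to $\tau_k$ that the winding number is unchanged. The new function is meromorphic in the disc. Its poles are simple with positive residues, so it has a zero between any two consecutive poles. The claim follows from the argument principle.

Since $\ind_kG_k=-1$, we obtain
\[
\sum_{k=1}^m\big(\ind_k(\varphi_{k-1}-c)+\ind_k(\varphi_k-c)\big)\ge0 .
\]
Now group the terms which contain the same $\varphi_k$. Their sum is minus the number of zeros of $\varphi_k-c$ outside the circles involved, infinity included. Since $\varphi_0(\infty)=c$, the total is at most $-1$. This contradiction shows that all the $\varphi_k$ are constant.

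In particular $F_1=\varphi_0$ is constant. If $F_k$ is constant, then $F_{k+1}$ is a multiple of $G_k/G_k^*$. The first of these functions is holomorphic in $\overline\C\setminus\wD_{k+1}$, and the second in $\overline\C\setminus\wD_k$. So both are constant. By induction, every $F_k$ is constant and $G_k=G_k^*$. The second fact says that $D_k$ and $D_k^*$ have the same points, and the first that they have the same signs.
\end{proof}

\section{Proof of main results}

Let $M_{\N,k}^\pm$ be the functions of Section 3 for the measure $w_{\N,k}d\sigma_k$ and the degree $N_k$. Call an admissible sequence {\em convergent} if these $2m$ functions converge along it. Every admissible sequence has a convergent subsequence. Along such a subsequence, $(w_{\N,k}d\sigma_k,N_k)$ is a convergent varying system, with $h_\nu=\pm G_{\N,k-1}$ and $T_\nu=q_{\N,k-1}q_{\N,k+1}$. Admissibility is exactly the required condition on the degrees.

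We begin with arbitrary generating measures, some of which may be singular.

\begin{theo}\label{M1}
Let $\Lambda$ be admissible, let $\e\in\Z^m$, and let $k$ be such that $|A_k|>0$. There are a subsequence $\Lambda'$ and real constants $C_\N$ for which the limits
\[
\varphi_j=\lim_{\N\in\Lambda'}C_\N\frac{\Psi_{\N+\e,j}}{\Psi_{\N,j}},\qquad\K\subset\C\setminus(\Delta_j\cup\Delta_{j+1}),\quad j=k-1,k,
\]
exist, have no zeros, and satisfy \eqref{glue}. If $A_1,\ldots,A_k$ all have positive measure, one can take $C_\N=1$.
\end{theo}

\begin{proof}
By Lemma \ref{zeros}, we may assume that $\Lambda$ and $\Lambda+\e$ are convergent and that all the quotients $Q_{\N+\e,j}/Q_{\N,j}$ have zero-free limits. For suitable $t_\N>0$, the functions $t_\N w_{\N+\e,k}/w_{\N,k}$ converge off $\Delta_{k-1}\cup\Delta_{k+1}$ to a function $\gamma$, positive on $\Delta_k$. By Lemma \ref{rel}, along a subsequence $t_\N^{-1/2}q_{\N+\e,k}/q_{\N,k}$ converges to a function $F\not\equiv0$ satisfying \eqref{mod}. Let $B=\lim Q_{\N+\e,k+1}/Q_{\N,k+1}$, which is real on $\Delta_k$. By \eqref{fact}, for suitable $C_\N$ the two limits exist and are
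\[
\varphi_{k-1}=B\gamma F,\qquad \varphi_k=\frac{BG^*}{GF}.
\]
In the first of them the factors attached to $\Delta_{k+1}$ cancel, so convergence holds in the stated domain. By \eqref{mod}, $\varphi_k=B\gamma\overline F=\overline{\varphi_{k-1}}$ a.e.\ on $A_k$. By symmetry with respect to $\R$, this is \eqref{glue}.

If $\Psi_{\N+\e,k-1}/\Psi_{\N,k-1}$ itself has a non-zero limit, then so does $C_\N$, and we can take $C_\N=1$. This is the case for $k=1$, and the last assertion follows by induction.
\end{proof}

Now let the $E_k$ be DCT sets. For $\alpha\in\T$ write $U^\alpha=U^D$, where $D=\mathcal A^{-1}(\alpha)$. For $\e=(e_1,\ldots,e_m)\in\Z^m$ put
\begin{equation}\label{Fe}
\begin{gathered}
V^\e=\mathcal R(e_1g_1,\ldots,e_mg_m),\qquad \beta(\e)=\per V^\e,\\
F_k^\e(\cdot\,;\alpha)=\Exp\big(V_k^\e+U_k^{\alpha+\beta(\e)}-U_k^\alpha\big).
\end{gathered}
\end{equation}
The periods in the last formula cancel, because $\per U^\alpha=-\alpha$. These objects depend only on $E_1,\ldots,E_m$, and $V^\e$ and $\beta(\e)$ are additive in $\e$. By Theorem \ref{inv}, $F_k^\e$ is continuous and has no zeros on $(\C\setminus\wD_k)\times\T$.

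\begin{theo}\label{M2}
Suppose that each $E_k$ is a DCT set and $\sigma_k'>0$ a.e.\ on $E_k$. There are points $\alpha_\N\in\T$ with the following property. For every admissible $\Lambda$, every $\e\in\Z^m$ and $k=1,\ldots,m$, we have $\lim_{\N\in\Lambda}(\alpha_{\N+\e}-\alpha_\N)=\beta(\e)$ and
\[
\lim_{\N\in\Lambda}\left(\frac{q_{\N+\e,k}(z)}{q_{\N,k}(z)}-F_k^\e(z;\alpha_\N)\right)=0,\qquad\K\subset\C\setminus(\wD_k\cup X_k).
\]
\end{theo}

\begin{proof}
The tuples $M_\N=(M_{\N,k}^\pm)_{k=1}^m$ have compact closure for a metric of locally uniform convergence in $\C^+$. Let $\mathcal L$ be the set of tuples in this closure all of whose pairs have a divisor. Recall that $\mathcal D$ is compact and that $G_D$ is continuous in $D$. Also, Herglotz functions which are holomorphic and real on a gap keep this property in the limit. Hence $\mathcal L$ is closed, and the divisor is a continuous map from $\mathcal L$ to $\mathcal D$.

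Choose a point of $\mathcal L$ nearest to $M_\N$, and let $\alpha_\N$ be the image of its divisor under $\mathcal A$. By Lemma \ref{szego}, the limit of $M_\N$ along a convergent admissible sequence lies in $\mathcal L$. If $D$ is its divisor, then $\alpha_\N\to\mathcal A(D)$.

Since $F_k^{\e+\e'}(\cdot\,;\alpha)=F_k^{\e'}(\cdot\,;\alpha+\beta(\e))F_k^\e(\cdot\,;\alpha)$, it is enough to consider a coordinate vector $\e$. It is also enough to prove the assertions along some subsequence of any given subsequence of $\Lambda$. So assume that $\Lambda$ and $\Lambda+\e$ are convergent, with divisors $D$ and $D^*$, and that the quotients $Q_{\N+\e,k}/Q_{\N,k}$ converge. By Lemma \ref{rel}, the right sides of \eqref{cartan} for $\N$ and $\N+\e$ differ by a bounded amount. So $\log(\kappa_{\N+\e,k}/\kappa_{\N,k})$ is bounded, and we may assume that
\[
q_{\N+\e,k}/q_{\N,k}\longrightarrow F_k\not\equiv0 .
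\]
These quotients are Herglotz functions up to sign. By Lemma \ref{gap}, the convergence extends to $\C\setminus(\supp\sigma_k\cup D_k^-\cup D_k^{*-})$, and $F_k$ is meromorphic in $\Omega_k$. By the argument principle, its order at a finite point $y$ is $\mathbf 1_{D_k^{*-}}(y)-\mathbf 1_{D_k^-}(y)$. At infinity it grows like $z^{e_k}$. Formulas \eqref{wG} and \eqref{mod} give, with $F_0=F_{m+1}=1$,
\[
|F_k|^2=\left|\frac{G_{D_k^*}}{G_{D_k}}\,\frac{G_{D_{k-1}}}{G_{D_{k-1}^*}}\,F_{k-1}F_{k+1}\right|\qquad\mbox{a.e. on }E_k .
\]
By (W1) and (W2), the vector $u=(\log|F_k|)_k$ satisfies
\[
u=(e_kg_k)_k+f^{D^*}-f^D+\mathcal Pu .
\]
Hence $u=V^\e+U^{D^*}-U^D$. The periods of $u$ vanish, so $\mathcal A(D^*)=\mathcal A(D)+\beta(\e)$. It follows that $F_k=F_k^\e(\cdot\,;\mathcal A(D))$, and both assertions are proved.
\end{proof}

Under \eqref{Bl} and \eqref{Sz}, put $W=\mathcal R(v_{\sigma_1},\ldots,v_{\sigma_m})$, with $v_\mu$ as in Lemma \ref{szego}. Let $\alpha_*=\per W$, and define
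\begin{equation}\label{Phi}
\Phi_{\N,k}=\Exp\big(V_k^\N+U_k^{\alpha_*+\beta(\N)}+W_k\big).
\end{equation}
The three terms give the exponential growth, the almost periodic oscillation, and the Szeg\H{o} function of the system.

\begin{theo}\label{M3}
Assume the hypotheses of Theorem \ref{M2} and \eqref{Bl} for all $k$, and let $\Lambda$ be admissible. If \eqref{Sz} holds for all $k$, then $\lim_{\N\in\Lambda}(\alpha_\N-\beta(\N))=\alpha_*$ and
\[
\lim_{\N\in\Lambda}\frac{q_{\N,k}(z)}{\Phi_{\N,k}(z)}=1,\qquad\K\subset\overline\C\setminus(\wD_k\cup X_k),\quad k=1,\ldots,m .
\]
If \eqref{Sz} fails for one of the measures, then $|q_{\N,k}|\exp(-V_k^\N)\to\infty$ in these domains for every $k$.
\end{theo}

\begin{proof}
As before, we may assume that $\Lambda$ is convergent, with divisor $D$. Let $u_\N=(\log|q_{\N,k}|)_k$ and
\[
y_\N=u_\N-\mathcal Pu_\N-(N_kg_k)_k,\qquad\mbox{so that}\qquad u_\N-V^\N=\mathcal Ry_\N .
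\]
By \eqref{wG},
\[
\tfrac12P_k[\log w_{\N,k}]=\tfrac12P_k[\log|G_{\N,k-1}|]-(\mathcal Pu_\N)_k .
\]
So Lemma \ref{szego} gives $y_{\N,k}\to f_k^D+v_{\sigma_k}$, locally uniformly in $\Omega_k\setminus(X_k\cup D_k^-)$. This set contains $E_{k\pm1}$. If some $v_{\sigma_k}$ is infinite, the positivity of $\mathcal P$ shows that all components of $\mathcal Ry_\N$ tend to $+\infty$. Otherwise,
\[
u_\N-V^\N-W\longrightarrow U^D
\]
in the same domains. Taking periods, we get $\beta(\N)+\alpha_*\to\mathcal A(D)=\lim\alpha_\N$. By Theorem \ref{inv}, $U_k^{\alpha_*+\beta(\N)}\to U_k^D$ off $\wD_k$. Thus $|q_{\N,k}/\Phi_{\N,k}|\to1$. These quotients are holomorphic and positive at infinity, so they tend to $1$.
\end{proof}

Theorems \ref{T1}, \ref{T2} and \ref{T3} follow on taking $\N$ as in \eqref{nN} and $\e=(1,\ldots,1,0,\ldots,0)$, with $l$ ones. Then $Q_\n=Q_{\N,1}$ and $\beta_l=\beta(\e)$, and $F^{(l)}$ is $F_1^\e$ divided by its leading coefficient.

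For the last sentence of Theorem \ref{T3}, divide \eqref{rec} by $Q_n$. This shows that the $c_{n,j}$ are fixed polynomials in the Laurent coefficients at infinity of $Q_{n+i}/Q_n$, $-m\le i\le1$. So, for each residue $r$, $c_{mj+r}$ differs by $o(1)$ from a continuous function on $\T$ evaluated at $j(\beta_1+\cdots+\beta_m)$.

\medskip

\noindent{\sl Proof of Corollary \ref{C1}.} By the preceding observation and Lemma \ref{zeros}, $\{c_n\}$ is bounded. Write $\Psi_{n,k}=\Psi_{\n(n),k}$. For $n\ge m$ we have $\int\Psi_{n,k-1}d\sigma_k=0$. By induction on $k$, the $\Psi_{n,k}$ therefore satisfy \eqref{rec}.

Suppose that the first assertion fails. Then there are sequences $n_\nu,n_\nu^*\to\infty$, in a single residue class modulo $m$, such that
\[
c_{n_\nu+i}\to\xi_i,\quad c_{n_\nu^*+i}\to\xi_i^*\quad(i\in\Z),\qquad \xi_i=\xi_i^*\quad(i<0),\qquad\xi_0\ne\xi_0^* .
\]
By Theorem \ref{M1} and a diagonal argument, we may assume that $\Psi_{n_\nu+i,k}/\Psi_{n_\nu,k}\to\varphi_{i,k}$ for all $i$ and $k$. Define $\varphi_{i,k}^*$ in the same way.

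The quotients $y_i=\varphi_{i,0}/\varphi_{i+1,0}$ are $\mathcal O(1/z)$ and satisfy
\[
1/y_i=z-\xi_{i,0}-\sum_{j=1}^m\xi_{i,j}\,y_{i-1}\cdots y_{i-j}.
\]
If $y_i-y_i^*=\mathcal O(z^{-s})$ for all $i<0$, this gives the same estimate with $s+2$ in place of $s$. Hence $\varphi_{i,0}=\varphi_{i,0}^*$ for $i\le0$. By \eqref{glue} and boundary uniqueness, $\varphi_{i,k}=\varphi_{i,k}^*$ for $i\le0$ and all $k$. Subtracting the two limit recurrences at $i=0$, we obtain
\[
\varphi_{1,k}-\varphi_{1,k}^*=\sum_{j=0}^m(\xi_{0,j}^*-\xi_{0,j})\,\varphi_{-j,k}.
\]
Let $j$ be the largest index with $\xi_{0,j}^*\ne\xi_{0,j}$. Let $k$ be the component which increases from $\n(n_\nu-j)$ to $\n(n_\nu-j+1)$. The orders in Lemma \ref{zeros} are exact, so $\varphi_{i,k}/\varphi_{-j,k}$ and $\varphi_{i,k}^*/\varphi_{-j,k}$ vanish at infinity for all $i>-j$. Dividing by $\varphi_{-j,k}$ and letting $z\to\infty$ gives $\xi_{0,j}^*=\xi_{0,j}$, a contradiction.

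If $\{c_n\}$ takes finitely many values, choose $\epsilon$ smaller than the distances between them. For large $n$, the state $(n\bmod m,c_{n-1},\ldots,c_{n-L})$ then determines the next one. There are finitely many states, so the sequence is eventually periodic. \hfill$\Box$

\begin{rmk}\label{order}
Theorems \ref{M1}--\ref{M3} also apply to the classes $\Z_+^m(*,\tau)$ of \cite{LL}, in which a permutation $\tau$ orders the components of $\n$. The functions of second type of \cite[Section 2]{LL} form a chain of index $N_k=n_{\tau(k)}+\cdots+n_{\tau(m)}$, for generating measures which depend only on $\tau$. Up to sign, these come from the $\sigma_k$ by two operations. One is multiplication by a function which is holomorphic near $\Delta_k$ and positive on it. The other replaces a measure $s$ by the representing measure of $1/\widehat s$. That measure has density $s'/|\widehat s|^2$, and at most one atom in each component of $\R\setminus\supp s$. Both operations preserve $E_k$ and, up to a null set, $A_k$. For DCT sets they also preserve \eqref{Bl} and \eqref{Sz}, by Lemma \ref{semi} and the last estimate in the proof of Lemma \ref{szego}.
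\end{rmk}

\end{document}
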